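\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{voorb}[lemma]{Example}
\newenvironment{defn}{\begin{defin}\rm}{\end{defin}}
\newenvironment{remarkn}{\begin{rem}\rm}{\end{rem}}
\newenvironment{exam}{\begin{voorb}\rm}{\end{voorb}}
\newenvironment{proof}{\noindent{\bf Proof}\hspace{8pt}}{\hfill$\Box$\bigskip}
\renewcommand{\theenumi}{\Roman{enumi}}
\numberwithin{equation}{section}

\newcommand{\Ri}{{\bf R}}
\newcommand{\Ni}{{\bf N}}
\newcommand{\Ei}{{\bf E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Capp}{Cap}

\begin{document}

\begin{center}
{\Large\bf Almost completeness and the self-adjointness}\\[3mm]
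{\Large\bf of symmetric diffusion operators}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract}\quad
Let $\Omega$ be an arbitrary domain in $\Ri^d$ and $A$ a continuous, strictly positive, matrix function on $\Omega$.
We determine when the bound $0<C\leq A$ alone forces $-\divv(C\nabla)$ to be essentially self-adjoint on $C_c^\infty(\Omega)$.
Completeness of the metric $A^{-1}$ is the classical sufficient condition.
We prove that it suffices to have a non-negative $\rho\in L_2(\Omega)$ such that
\[
\int_0^L(L-s)\,\rho(\gamma(s))\,ds=\infty
\]
for every path $\gamma$, parametrized by arc length, which leaves $\Omega$ with finite length $L$.
For $d\geq3$ we prove that this condition is also necessary.
No Hardy inequality, lower bound or boundary regularity is involved.
In particular, on every domain, bounded coefficients which degenerate at least as fast as the power $\delta$ of the distance to the boundary give a self-adjoint operator if $\delta>2-(d-d_H)/2$, where $d_H$ is the Hausdorff dimension of the boundary.
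\end{quote}

\noindent AMS Subject Classification: 47B25, 35J70, 31C25.

\noindent Keywords: Self-adjointness, diffusion operators, incomplete metrics, extremal length.

\section{Introduction}\label{S1}

This paper concerns the operators $H_C=-\divv(C\nabla)$ on $C_c^\infty(\Omega)$, where $\Omega$ is a domain in $\Ri^d$ with boundary $\Gamma$ and $C$ is a real, symmetric, strictly positive matrix with locally Lipschitz entries.
We call $H_C$ self-adjoint if its closure is self-adjoint.
Our aim is to identify all the upper bounds $C\leq A$ which guarantee this property.
The bound $A$ is a continuous, strictly positive, matrix function.
It may degenerate or grow in any manner at $\Gamma$ and at infinity, and nothing is assumed about $\Omega$.

The classical result goes back to Gaffney, Chernoff and Strichartz \cite{Gaf,Che,Str} (see also \cite{BMS}).
If $\Omega$ is complete in the metric $ds^2=dx\cdot A^{-1}dx$ then every $H_C$ with $C\leq A$ is self-adjoint.
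Ural'tseva \cite{Ura} showed that some restriction is needed even on $\Ri^d$.
The results known for incomplete metrics use more than an upper bound.
Nenciu and Nenciu \cite{NeN1,NeN2} combined Agmon estimates with Hardy inequalities, principally on $C^2$-domains.
Robinson \cite{Rob1,Rob2} assumed that $C$ is asymptotic to a multiple of $d_\Gamma^{\,\delta}I$, with $d_\Gamma$ the Euclidean distance to $\Gamma$.
He proved in \cite{Rob2} that $b_\delta>(2-\delta)/2$ suffices, where $b_\delta$ is the limit of the best constants $b$ in the Hardy inequality
$\|d_\Gamma^{\,\delta/2}\nabla\psi\|_2\geq b\,\|d_\Gamma^{\,\delta/2-1}\psi\|_2$ on thin boundary layers.
For $C^{1,1}$-domains and convex domains \cite{Rob3} this becomes
\begin{equation}
\delta>2-(d-d_H)/2\;,\label{e1.1}
\end{equation}
with $d_H$ the Hausdorff dimension of $\Gamma$.
For rough boundaries $b_\delta$ can be arbitrarily small, and he suggested that the Hardy constant then decides the question.
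A second group of results treats non-degenerate operators on a complete manifold from which a closed set is removed \cite{Mas,HMS,BLV}.
There the threshold is codimension four and the proofs use the ambient manifold.

We show that the problem has an exact geometric solution.
Call a path of finite length $L$ in the metric of $A$ an \emph{escape path} if it leaves every compact subset of $\Omega$.
Completeness means that there are no such paths.
We define $A$ to be \emph{almost complete} if there is a non-negative $\rho\in L_2(\Omega)$ such that
\begin{equation}
\int_0^L(L-s)\,\rho(\gamma(s))\,ds=\infty\label{e1.2}
\end{equation}
for every escape path $\gamma$, parametrized by arc length.
The principal result, Theorem~\ref{t5.3}, is that for $d\geq3$
\begin{equation}
H_C\mbox{ is self-adjoint for all }C\leq A\quad\Longleftrightarrow\quad A\mbox{ is almost complete.}\label{e1.3}
\end{equation}
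The implication from right to left, Theorem~\ref{t3.1}, holds in every dimension.
If the factor $L-s$ is omitted then (\ref{e1.2}) is the usual definition of a family of paths with infinite extremal length \cite{AB,Fug}.
Thus self-adjointness is governed by a second-order version of extremal length.

The sufficiency is established in Section~\ref{S3} by following the gradient lines of an element of the deficiency space.
This is in the spirit of the Green lines of Brelot and Choquet \cite{BC}, and it replaces the customary cut-off functions.
The necessity is harder.
In Section~\ref{S4} we convert the failure of (\ref{e1.2}) into an electrical network which has many nodes, at different potentials, over each small region of $\Omega$.
Here we use discretization as in Kanai \cite{Kan} and the duality between extremal length and measures on paths (see \cite{ADS}).
In Section~\ref{S5} we build the network inside $\Omega$ from disjoint wires, without exceeding the conductivity $A$.
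The wiring uses ideas from the embedding theorem of Kolmogorov and Barzdin \cite{KB,GG} and from switching theory \cite{Ben}.
Thin fibres have been used to simulate general networks in homogenization theory \cite{CS}, but there the conductivity may be arbitrarily large.

Sections~\ref{S6} and \ref{S7} contain applications.
Condition (\ref{e1.1}) is sufficient on every domain, given only that $C$ is bounded and $C\leq\nu\,d_\Gamma^{\,\delta}I$.
Equality is allowed if $\Gamma$ has $\sigma$-finite $d_H$-dimensional measure.
The codimension four theorem holds without an ambient manifold.
For Lipschitz domains, and for $\Ri^d$, the equivalence (\ref{e1.3}) reduces to an explicit integral test.

Finally we note two limitations.
We have not decided whether (\ref{e1.3}) holds for $d=2$.
Moreover, (\ref{e1.3}) characterizes the bound and not the individual operator.
Example~\ref{ex7.2} shows that one can destroy self-adjointness by decreasing the coefficients.

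\section{Preliminaries}\label{S2}

In this section we fix the setting and give a test for the failure of self-adjointness which tolerates small errors.
The proofs allow a weight, as in \cite{NeN1}.
So let $d\mu=\omega\,dx$ with $\omega\in C^\infty(\Omega)$ strictly positive, and set $L_2=L_2(\Omega\,;\mu)$ and
\[
H_C\varphi=-\omega^{-1}\divv(\omega\,C\nabla\varphi)\;,\qquad
h_C(\psi,\varphi)=\int_\Omega\nabla\psi\cdot C\nabla\varphi\,d\mu\;,\qquad h_C(\varphi)=h_C(\varphi,\varphi)\;.
\]
All functions are real.
Let $D(h_C)$ be the completion of $C_c^\infty(\Omega)$ in the norm $\|\varphi\|_{D(h_C)}=(h_C(\varphi)+\|\varphi\|_2^2)^{1/2}$.
Its elements belong to $W^{1,2}_\loc(\Omega)$ and have finite energy $h_C$.
The operator $H_C$ is self-adjoint if and only if $\ker(I+H_C^*)=\{0\}$.
By elliptic regularity this kernel lies in $W^{2,2}_\loc(\Omega)$, and in $C^\infty(\Omega)$ if $C$ is smooth.

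The length of a vector $\xi$ at the point $x$ is $|\xi|_x=(\xi\cdot A(x)^{-1}\xi)^{1/2}$, and $d_A$ is the corresponding Riemannian distance.

\begin{defn}\label{d2.1}
An \emph{escape path} is a path $\gamma\colon[0,L\rangle\to\Omega$ with $L<\infty$, parametrized by arc length in the metric of $A$, which eventually leaves each compact subset of $\Omega$.
For a Borel function $\rho\colon\Omega\to[0,\infty]$ set
\[
J_\gamma(\rho)=\int_0^L(L-s)\,\rho(\gamma(s))\,ds\;.
\]
A family of escape paths is \emph{negligible} if there is such a $\rho\in L_2$ with $J_\gamma(\rho)=\infty$ for all its members.
The bound $A$ is \emph{almost complete} if the family of all escape paths is negligible.
\end{defn}

\begin{lemma}\label{l2.2}
A countable union of negligible families is negligible.
If $A$ is almost complete and $A'\leq\nu A$ for a constant $\nu$ then $A'$ is almost complete.
\end{lemma}
\begin{proof}
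For the first statement use $\sum_n2^{-n}\rho_n/(1+\|\rho_n\|_2)$.
For the second note that $ds\leq\nu^{1/2}ds'$.
So each escape path for $A'$ is, after reparametrization, an escape path for $A$, and $J_\gamma(\rho)\leq\nu J'_\gamma(\rho)$.
\end{proof}

\begin{lemma}\label{l2.3}
The operator $H_C$ is not self-adjoint if and only if there are a $v\in L_2\cap W^{1,2}_\loc(\Omega)$ with $v\notin D(h_C)$ and an $M>0$ such that
\begin{equation}
|h_C(v,\varphi)|\leq M\,\|\varphi\|_{D(h_C)}\label{e2.1}
\end{equation}
for all $\varphi\in C_c^\infty(\Omega)$.
\end{lemma}
\begin{proof}
A non-zero $u\in\ker(I+H_C^*)$ satisfies $h_C(u,\varphi)=-(u,\varphi)$.
It is not in $D(h_C)$, since otherwise $h_C(u)+\|u\|_2^2=0$.
Conversely, if (\ref{e2.1}) holds then the Riesz theorem gives a $w\in D(h_C)$ with
$h_C(w,\varphi)+(w,\varphi)=h_C(v,\varphi)+(v,\varphi)$ for all $\varphi\in C_c^\infty(\Omega)$.
Then $v-w$ is a non-zero element of $\ker(I+H_C^*)$.
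\end{proof}

\begin{cor}\label{c2.4}
If $H_C$ is not self-adjoint then there is a smooth $C'$ with $C/2\leq C'\leq2C$ such that $H_{C'}$ is not self-adjoint.
\end{cor}
\begin{proof}
Take $v$ as in Lemma~\ref{l2.3} and a continuous $\varepsilon\colon\Omega\to\langle0,1/2]$ with $\int\varepsilon^2\,\nabla v\cdot C\nabla v\,d\mu\leq1$.
Choose a smooth $C'$ with $(1-\varepsilon)C\leq C'\leq(1+\varepsilon)C$.
The two form norms are equivalent and $|h_{C'}(v,\varphi)-h_C(v,\varphi)|\leq h_C(\varphi)^{1/2}$.
Hence the lemma applies to $C'$ with the same $v$.
\end{proof}

\section{A sufficiency theorem}\label{S3}

In this section we prove the first half of (\ref{e1.3}).
There is no restriction on $d$.

\begin{thm}\label{t3.1}
If $A$ is almost complete and $C\leq\nu A$ for a constant $\nu$ then $H_C$ is self-adjoint.
\end{thm}
\begin{proof}
Suppose not.
By Corollary~\ref{c2.4} and Lemma~\ref{l2.2} we may assume that $C$ is smooth and that $A=C$.
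Let $\rho$ be as in Definition~\ref{d2.1} and let $u$ be a non-zero element of $\ker(I+H_C^*)$.
The smooth vector field $X=C\nabla u$ satisfies $\omega^{-1}\divv(\omega X)=u$.

First, we may assume that $u$ is positive somewhere.
The equation shows that $X$ cannot vanish identically on $\{u>0\}$.
Hence there are an $a>0$ and a smooth hypersurface $\Sigma\subseteq\{u=a\}$ on which $\nabla u\neq0$.
For $y\in\Sigma$ let $x(t\,;y)$, with $0\leq t<T(y)$, be the maximal forward trajectory of $X$ starting at $y$.
If $s$ denotes arc length then along the trajectory
\begin{equation}
\dot u=\nabla u\cdot C\nabla u=|X|_x^2=\dot s^{\,2}>0\;.\label{e3.1}
\end{equation}
In particular no trajectory returns to $\Sigma$, so $(t,y)\mapsto x(t\,;y)$ is injective.
By Liouville's formula the pull-back of $\mu$ under this map is $\exp(\int_0^tu)\,dt\,d\sigma(y)$, where $\sigma$ is a measure on $\Sigma$ with a strictly positive density.
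The exponential factor is at least one.
Therefore
\[
\int_\Sigma d\sigma(y)\int_0^{T(y)}(u^2+\rho^2)(x(t\,;y))\,dt\leq\|u\|_2^2+\|\rho\|_2^2<\infty\;.
\]
Fix a $y$ for which the inner integral is finite and set $U^2=\int_0^Tu^2\,dt$.
Since $u\geq a$ one has $T<\infty$.
Hence the trajectory eventually leaves each compact subset of $\Omega$.

Secondly, for $T_1<T$ set $\tau_1(t)=s(T_1)-s(t)$ and $N=\int_0^{T_1}\tau_1^2\,\dot s^{\,2}\,dt$.
Then (\ref{e3.1}), integration by parts and the Cauchy--Schwarz inequality give
\[
N+a\,\tau_1(0)^2=2\int_0^{T_1}\tau_1\,\dot s\,u\,dt\leq2N^{1/2}U\;.
\]
Thus $N\leq4U^2$ and $a\,\tau_1(0)^2\leq U^2$.
In the limit $T_1\to T$ one concludes that the trajectory has finite length $L$ and that $\int_0^T(L-s)^2\,\dot s^{\,2}\,dt\leq4U^2$.

Finally, the trajectory is an escape path $\gamma$ and
\[
J_\gamma(\rho)=\int_0^T(L-s)\,\dot s\,\rho\,dt\leq2U\Big(\int_0^T\rho^2\,dt\Big)^{1/2}<\infty\;.
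\]
This contradicts the choice of $\rho$.
\end{proof}

\section{Discrete estimates}\label{S4}

In this section we assume that $A$ is \emph{not} almost complete and derive a network which will serve as the plan for a counterexample.
Here, and in Section~\ref{S5}, $c$ and $K$ are positive constants which depend only on $d$.
Their values may change, and $a\asymp b$ means $c\,b\leq a\leq K\,b$.

Let $B(x\,;t)$ be the open $d_A$-ball.
Choose a continuous $r_0>0$ such that $B(x\,;1000\,r_0(x))$ is relatively compact in $\Omega$ and, on this ball, $A$ and $\omega$ are within a factor two of their values at $x$.
Set
\[
r(x)=\inf\nolimits_{y\in\Omega}\big(r_0(y)+10^{-4}d_A(x,y)\big)\;.
\]
Then $0<r\leq r_0$ and $r$ is $10^{-4}$-Lipschitz.
On $B(x\,;200\,r(x))$ the distance $d_A(y,z)$ is within a factor $\sqrt2$ of $|y-z|_x$.

Take a maximal family of points $x_i$, $i\in\Ni$, such that the balls $B(x_i\,;r(x_i)/4)$ are disjoint.
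Set
\[
r_i=r(x_i)\;,\qquad|\cdot|_i=|\cdot|_{x_i}\;,\qquad m_i=\mu(B(x_i\,;r_i))\;,\qquad\kappa_i=m_i/r_i^2\;.
\]
The balls $B(x_i\,;r_i)$ cover $\Omega$ by maximality.
By volume comparison each $B(x_i\,;150\,r_i)$ contains at most $K$ of the $x_j$.
Write $i\sim j$ if $i\neq j$ and $d_A(x_i,x_j)\leq3\,(r_i\vee r_j)$.
Then $r_j\leq2r_i$ and $\kappa_j\asymp\kappa_i$.

A \emph{walk} is an infinite sequence $i_0\sim i_1\sim\ldots$ with $\sum_nr_{i_n}<\infty$.
For a walk and a non-negative sequence $\rho=(\rho_i)$ set
\[
\ell_n=r_{i_n}\;,\qquad\tau_n=\sum\nolimits_{k\geq n}\ell_k\;,\qquad J(\rho)=\sum\nolimits_{n\geq0}\tau_n\,\ell_n\,\rho_{i_n}\;,\qquad\|\rho\|^2=\sum\nolimits_im_i\,\rho_i^2\;.
\]

\begin{lemma}\label{l4.1}
There are an index $o$, numbers $L,M>0$, a non-negative sequence $\rho$ and a probability measure on the walks starting at $o$, with expectation $\Ei$, such that
$\tau_0\leq L$ and $J(\rho)\leq M$ almost surely, and
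\begin{equation}
\Ei\sum\nolimits_{n:\,i_n=i}r_i\,\tau_n\leq2\,m_i\,\rho_i\label{e4.1}
\end{equation}
for all $i$.
\end{lemma}
\begin{proof}
First we assign a walk to each escape path $\gamma$.
Set $s_0=0$.
Given $s_n$, choose $i_n$ with $\gamma(s_n)\in B(x_{i_n}\,;r_{i_n})$ and let $s_{n+1}$ be the first later time at which $\gamma$ leaves $B(x_{i_n}\,;2r_{i_n})$.
Then $i_n\sim i_{n+1}$ and $s_{n+1}-s_n\geq\ell_n$.
So this defines a walk, and on $[s_n,s_n+\ell_n/2]$ the remaining length of $\gamma$ is at least $\tau_n/2$.
Therefore the function $\tilde\rho=\sum_i\rho_i\one_{B(x_i;2r_i)}$ satisfies $J_\gamma(\tilde\rho)\geq J(\rho)/4$.
Moreover $\|\tilde\rho\|_2\leq K\|\rho\|$, since the balls have bounded overlap.
As $A$ is not almost complete, there is no $\rho$ with $\|\rho\|<\infty$ and $J(\rho)=\infty$ on all walks.

Secondly, by the argument of Lemma~\ref{l2.2}, there are $o$ and $L$ such that the same is true for the set ${\cal W}$ of walks with $i_0=o$ and $\tau_0\leq L$.
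It follows that there is an $M_0>0$ with
\begin{equation}
\inf\nolimits_{\cal W}J(\rho)\leq M_0\,\|\rho\|\label{e4.2}
\end{equation}
for all $\rho\geq0$.
Otherwise there would be $\rho^{(k)}$ with $\|\rho^{(k)}\|\leq2^{-k}$ and $J(\rho^{(k)})\geq1$ on ${\cal W}$, and their sum would have $J=\infty$ on ${\cal W}$.

Thirdly, we use Fan's minimax theorem \cite{Fan}.
It states that $\min_X\sup_YF=\sup_Y\min_XF$ if $X$ is compact and convex, $Y$ is convex, and the real function $F$ is convex and lower semicontinuous on $X$ and concave on $Y$.
The set ${\cal W}$ is compact in the product topology.
If $\rho$ has finite support then $J(\rho)$ is bounded and lower semicontinuous on ${\cal W}$.
Take for $X$ the probability measures on ${\cal W}$, for $Y$ the finitely supported $\rho\geq0$ with $\|\rho\|\leq1$, and for $F$ the expectation of $J(\rho)$.
By (\ref{e4.2}) there is a probability measure, with expectation $\Ei_0$, such that $\Ei_0J(\rho)\leq M_0$ on $Y$.
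This means that the numbers $\alpha_i=\Ei_0\sum_{n:\,i_n=i}r_i\tau_n$ satisfy $\sum_i\alpha_i^2/m_i\leq M_0^2$.

Finally set $\rho_i=\alpha_i/m_i$ and $M=2M_0^2$.
Then $\Ei_0J(\rho)\leq M/2$, so the event $J(\rho)\leq M$ has probability at least $1/2$.
Conditioning on this event gives the required measure.
\end{proof}

Next we assign a potential to each step of each walk.
It is important that only finitely many values occur over each index.

\begin{prop}\label{p4.2}
There are finite sets $T_i\subset\langle0,\infty\rangle$ and random variables $t_n\in T_{i_n}$, increasing strictly to infinity, such that the increments $\Delta_n=t_{n+1}-t_n$ satisfy
\begin{equation}
\Ei\sum\nolimits_{n:\,i_n=i}\Delta_n^{-1}\leq4\,\kappa_i\quad\mbox{for all }i\;,\qquad
\Ei\sum\nolimits_{n\geq0}\ell_n^2\,t_{n+1}^2\,\Delta_n^{-1}<\infty\;.\label{e4.3}
\end{equation}
\end{prop}
\begin{proof}
Set $q_n=1+\sum_{k<n}\ell_k\,\rho_{i_k}$ and $u_n=q_n/\tau_n$.
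Then
\begin{equation}
\sum\nolimits_{n\geq0}\ell_n\,q_{n+1}=\tau_0+J(\rho)\leq L+M\;,\qquad
u_{n+1}-u_n=(u_{n+1}+\rho_{i_n})\,\ell_n/\tau_n\;.\label{e4.4}
\end{equation}
In particular
\[
\ell_n/L^2\leq1/L\leq u_n\leq(L+M)/\ell_n^2\;,\qquad u_{n+1}-u_n\geq\ell_n/L^2\;,
\]
and $u_n\to\infty$ because $\tau_n\to0$.
Let $t_n$ be the largest integer multiple of $\ell_n/(4L^2)$ which does not exceed $u_n$.
It belongs to a finite set which depends only on $i_n$, and $3u_n/4\leq t_n\leq u_n$.
Since $\ell_{n+1}\leq2\ell_n$ one has $\Delta_n\geq(u_{n+1}-u_n)/2$.

Now (\ref{e4.4}) gives $\Delta_n^{-1}\leq2\,r_i\tau_n/(r_i^2\rho_i)$ if $i_n=i$.
So the first bound follows from (\ref{e4.1}).
(If $\rho_i=0$ then $i$ is almost surely not visited.)
Further $\tau_n\leq3\tau_{n+1}$, because $\ell_n\leq2\ell_{n+1}$.
Hence (\ref{e4.4}) also gives
$\ell_n^2\,t_{n+1}^2\,\Delta_n^{-1}\leq2\,\ell_n\tau_nu_{n+1}\leq6\,\ell_nq_{n+1}$, and the sum over $n$ is at most $6(L+M)$.
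\end{proof}

The proposition can be read as the description of a network.
Set $e_n=(i_n,t_n\,;i_{n+1},t_{n+1})$.
For a quadruple $e=(i,t\,;j,t')$ let $f_e$ be the probability that $e_n=e$ for some $n$.
Let $f_{ee'}$ be the probability that $e_n=e$ and $e_{n+1}=e'$ for some $n$.
As $t_n$ is strictly increasing there is at most one such $n$.
If $f_e>0$ we call $e$ a \emph{link} from $i$ to $j$ and set $\Delta_e=t'-t>0$.
Finitely many links start or end at each index.
One has the Kirchhoff laws
\begin{equation}
\sum\nolimits_{e'}f_{ee'}=f_e\;,\qquad\sum\nolimits_ef_{ee'}\leq f_{e'}\;,\label{e4.5}
\end{equation}
with equality in the second unless $e'$ starts at $o$.
Moreover, by Proposition~\ref{p4.2},
\begin{equation}
\sum_{e\ {\rm from}\ i}\frac{f_e}{\Delta_e}\leq4\,\kappa_i\;,\qquad
\sum_{e=(i,t;j,t')}\frac{r_i^2\,t'^{\,2}f_e}{\Delta_e}<\infty\;,\qquad
\sum_ef_e\,\Delta_e=\infty\;.\label{e4.6}
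\end{equation}
The first bound says that the conductance required near $x_i$ is available in $\Omega$.
The second will make the potential square integrable.
The third says that its energy is infinite.

\section{The converse theorem}\label{S5}

In this section we assume $d\geq3$ and realize the network in $\Omega$.
Two geometric lemmas are needed, one for the scale $r_i$ and one for a much finer scale.

Write $z=(z',z_d)$ for the points of $\Ri^{d-1}\times\Ri$.
The faces $z_d=0$ and $z_d=1$ of a box $E'\times[0,1]$, and their images under a map, are called the bottom and the top.
A map $\Psi$ from such a box into $B(x_i\,;10\,r_i)$ is \emph{adapted to $i$} if $|\Psi(y)-\Psi(z)|_i\asymp r_i\,|y-z|$ for all $y,z$.

\begin{lemma}\label{l5.1}
There are maps $\Phi_i$, and $\Phi_{ij}$ for each ordered pair $i\sim j$, defined on $[0,1]^d$ and adapted to $i$, with the following properties.
The $\Phi_i$ are affine.
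The map $\Phi_{ij}$ sends the bottom of the cube affinely into the top of the \emph{hub} $P_i=\Phi_i([0,1]^d)$, and the top of the cube affinely into the bottom of $P_j$.
Apart from these contacts, which are transversal, the hubs and the \emph{pipes} $P_{ij}=\Phi_{ij}([0,1]^d)$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Near $x_i$ we measure with $|\cdot|_i$.
Fix an orthonormal basis for this norm and let $b_i$ be its last vector.
We select a point $y_i$ within distance $r_i/100$ of $x_i$.
For each $j\sim i$ we select points $p_{ij}$ and $q_{ji}$ within the same distance of $x_i+r_ib_i/10$ and $x_i-r_ib_i/10$, respectively.
The points are chosen one at a time.
Each new point is required to be at distance at least $c\,r_i$ from the affine hull of any three, or fewer, points of $B(x_i\,;100\,r_i)$ which were chosen earlier.
There are at most $K$ such hulls and their dimension is at most $2<d$.
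Hence, for small $c$, a volume estimate shows that the choice is possible.

Taking the points in the order of selection, one sees that any four of them in $B(x_i\,;40\,r_i)$ span a tetrahedron with three-dimensional volume $\asymp r_i^3$.
The analogous statements hold for triangles and segments.
Now draw the polygonal line $y_i\,p_{ij}\,q_{ij}\,y_j$ for each ordered pair $i\sim j$.
Near $x_i$ all the segments have length $\asymp r_i$.
Two segments with a common endpoint form an angle in $[c,\pi-c]$, and two without a common endpoint are at distance at least $c\,r_i$.
Each selected point is at distance at least $c\,r_i$ from the segments which do not end there.

Let $P_i$ be the cube with centre $y_i$, side $\varepsilon r_i$ and edges parallel to the basis, with $b_i$ pointing from bottom to top.
The lines which start at $y_i$ leave $P_i$ through the central part of its top.
Those which end at $y_i$ enter through the central part of its bottom.
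Delete the portions inside the cubes.
For small $\varepsilon$ the remaining lines are at distance at least $c\,\varepsilon r_i$ from each other.

To thicken the line from $P_i$ to $P_j$ take a $(d-1)$-cube of side $\varepsilon^2r_i$ in the top of $P_i$, centred on the line.
Project it along the first segment onto the hyperplane through $p_{ij}$ which is orthogonal to the sum of the unit directions of the first two segments.
Project the image along the second segment onto the corresponding hyperplane through $q_{ij}$, and then along the third segment onto the bottom of $P_j$.
Each segment makes an angle of at least $c$ with the hyperplanes at its ends, so each projection has distortion at most $K$.
The projections sweep out three prisms, and consecutive prisms lie on opposite sides of their common face.
Define $\Phi_{ij}$ by linear interpolation in $z_d$ on each prism.
All the statements follow on fixing a small $\varepsilon$ which depends only on $d$.
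\end{proof}

Divide $[0,1]^{d-1}$ into $n^{d-1}$ grid cubes of side $1/n$ and let $G_n$ be the set of their centres.

\begin{lemma}\label{l5.2}
For each permutation $\pi$ of $G_n$ there are $K$-Lipschitz maps $\beta_p\colon[0,1]\to\Ri^{d-1}$, $p\in G_n$, with $\beta_p(0)=p$ and $\beta_p(1)=\pi(p)$, such that the sets
\[
Z_p=\{z:0\leq z_d\leq1,\;|z'-\beta_p(z_d)|_\infty\leq1/(8n)\}
\]
are disjoint subsets of $[0,1]^d$.
\end{lemma}
\begin{proof}
First, $\pi$ is a product of $2d-3$ permutations each of which changes only one coordinate (compare \cite{Ben}).
Indeed, consider the lines of $G_n$ parallel to the last axis.
Form a bipartite multigraph on two copies of this set of lines by joining, for each $p$, the line of $p$ to the line of $\pi(p)$.
The graph is $n$-regular.
So by K\"onig's theorem its edges have a proper colouring by the $n$ values of the last coordinate.
Move each $p$ along its line to its colour.
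Then move it, with the last coordinate fixed, to the line of $\pi(p)$, and then along this line to $\pi(p)$.
Each stage is a permutation, and induction on the dimension applies to the middle stage.

Secondly, consider a permutation which changes only the first coordinate.
We move the points in simultaneous steps of length $1/(3n)$.
Since $d-1\geq2$, each row has two adjacent lanes, displaced by one step in the positive and negative directions of the second coordinate.
In the first step the points whose first coordinate must increase enter one lane, and those whose first coordinate must decrease enter the other.
Then all points in the lanes advance at the same speed.
Each steps back into its row as soon as it is opposite its destination, and stays there.
This takes at most $5n$ steps.

Points in a common lane remain at least three steps apart.
A point which is stepping back is at least two steps from those still in its lane.
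Distinct destinations are at least three steps apart, and different lanes and rows are at least one step apart.
So the $\ell_\infty$-distance between two points is always at least $1/(3n)$, and their distance to the boundary of $[0,1]^{d-1}$ is at least $1/(6n)$.
Concatenate the $2d-3$ motions and rescale the time to $[0,1]$.
\end{proof}

Now we can prove the principal result.

\begin{thm}\label{t5.3}
Let $\Omega$ be a domain in $\Ri^d$ with $d\geq3$ and let $A$ be a continuous, symmetric, strictly positive, matrix function on $\Omega$.
Then the following conditions are equivalent:
\begin{enumerate}
\item $A$ is almost complete,
\item $H_C$ is self-adjoint for every locally Lipschitz $C$ with $0<C\leq A$,
\item $H_C$ is self-adjoint for every smooth $C$ with $0<C\leq A$.
\end{enumerate}
\end{thm}
\begin{proof}
I$\Rightarrow$II is Theorem~\ref{t3.1} and II$\Rightarrow$III is evident.
So assume that I fails and take the network of Section~\ref{S4}.
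We construct $C$ together with a function $v$ as in Lemma~\ref{l2.3}.

\smallskip
First we describe the basic component.
Let $\Psi$ be adapted to $i$ on a box $E'\times[0,1]$, and let $f>0$ and $0<t^-<t^+$ satisfy
\begin{equation}
|E'|\asymp\frac{f}{\kappa_i\,(t^+-t^-)}\;.\label{e5.1}
\end{equation}
On the image $S$ of $\Psi$ define a function $v$ and a measurable matrix $C_0$ by
\[
v\circ\Psi=t^-+(t^+-t^-)\,z_d\;,\qquad
C_0\circ\Psi=\frac{f}{|E'|\,(t^+-t^-)}\;\frac{D\Psi\,(D\Psi)^T}{(\omega\circ\Psi)\,|\det D\Psi|}\;.
\]
We call $S$ a \emph{conductor} with current $f$ and potentials $t^\pm$.
One has $D\Psi(D\Psi)^T\asymp r_i^2A$ and $\omega\,|\det D\Psi|\asymp m_i$.
Hence (\ref{e5.1}) gives $C_0\asymp A$ on $S$.
By a change of variables
\begin{equation}
\int_S\nabla v\cdot C_0\nabla\varphi\,d\mu=f\,(\varphi^+-\varphi^-)\;,\qquad
\int_Sv^2\,d\mu\leq K\,\frac{r_i^2\,(t^+)^2f}{t^+-t^-}\;,\label{e5.2}
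\end{equation}
where $\varphi^+$ and $\varphi^-$ are the averages of $\varphi\circ\Psi$ over the top and the bottom of the box.

\smallskip
Secondly, we fill the pipes.
For each link $e=(i,t\,;j,t')$ choose a closed interval $U_e\subset[0,1]$ of length $f_e/(8\kappa_i\Delta_e)$.
By the first bound in (\ref{e4.6}) the intervals of the links from $i$ to $j$ can be taken to be disjoint.
Make the \emph{slab} $S_e=\Phi_{ij}(U_e\times[0,1]^{d-1})$ a conductor with current $f_e$ and potentials
\[
t_e^-=t+\Delta_e/3\;,\qquad t_e^+=t'-\Delta_e/3\;.
\]
Then (\ref{e5.1}) holds.
The bottom $F_e^-$ of the slab is a parallelepiped in the top of $P_i$, and its top $F_e^+$ is a parallelepiped in the bottom of $P_j$.
Let $\sigma_e^\pm$ be the normalized area measures on $F_e^\pm$.
Since $\Phi_{ij}$ is affine on these faces, the averages in (\ref{e5.2}) are $\sigma_e^\pm(\varphi)$.

\smallskip
Thirdly, we connect the slabs across the hubs.
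Fix $j$ and identify $P_j$ with $[0,1]^d$ by means of $\Phi_j$.
Consider the finitely many pairs with $f_{ee'}>0$ for which $e$ ends, and $e'$ starts, at $j$.
By (\ref{e4.5}) one can partition each $F_e^+$ into parallelepipeds $F^+_{ee'}$ of relative area $f_{ee'}/f_e$.
Similarly one can choose non-overlapping parallelepipeds $F^-_{ee'}\subseteq F^-_{e'}$ of relative area $f_{ee'}/f_{e'}$.
These partition $F^-_{e'}$ unless $j=o$.
Now $|F_e^+|\asymp f_e/(\kappa_j\Delta_e)$ and $|F_{e'}^-|\asymp f_{e'}/(\kappa_j\Delta_{e'})$.
Hence, for a suitable $c$, both of the sets $F^\pm_{ee'}$ have area at least $2w_{ee'}$, where
\[
w_{ee'}=\frac{c\,f_{ee'}}{\kappa_j\,(\Delta_e+\Delta_{e'})}\;.
\]

For large $n$ select $N_{ee'}=\lfloor w_{ee'}\,n^{d-1}\rfloor\geq1$ grid cubes inside $F^+_{ee'}$ and the same number inside $F^-_{ee'}$.
Do this in such a way that both selections become uniformly distributed as $n\to\infty$.
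(Choose the same proportion of the grid cubes in each cell of a slowly refined partition.)
Match the two selections for each pair, and extend the resulting injection to a permutation of $G_n$.
Lemma~\ref{l5.2} then provides $N_{ee'}$ \emph{wires} $Z_p$ from $F^+_{ee'}$ to $F^-_{ee'}$, and all the wires in the hub are disjoint.

Each wire is the image of the box $[-1/(8n),1/(8n)]^{d-1}\times[0,1]$ under the map $z\mapsto\Phi_j(z'+\beta_p(z_d),z_d)$, which is adapted to $j$.
Make it a conductor with current $f_{ee'}/N_{ee'}$ and potentials $t_e^+<t_{e'}^-$.
Since $t^-_{e'}-t^+_e=(\Delta_e+\Delta_{e'})/3$ and $(4n)^{1-d}\asymp w_{ee'}/N_{ee'}$, condition (\ref{e5.1}) is again satisfied.
The value $n=n_j$ is fixed below.
Let $\sigma^\pm_{ee'}$ be the normalized area measure on the union of the ends of these wires in $F^\pm_{ee'}$.
Its density is bounded uniformly in $n$.
Therefore the density converges weakly in $L_2$, as $n\to\infty$, to the uniform probability density on $F^\pm_{ee'}$.

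Let $W$ be the union of all the slabs and wires.
This is a locally finite union of compact sets, so $W$ is closed in $\Omega$.
Two conductors meet only where a wire ends on a slab.
There they lie transversally on opposite sides of a hyperplane, on which they have the same constant potential.
Hence $v$ is a well-defined, locally Lipschitz, function on $W$.
Set $h_0(\psi,\varphi)=\int_W\nabla\psi\cdot C_0\nabla\varphi\,d\mu$.
It follows from (\ref{e5.2}) and (\ref{e4.6}) that
\begin{equation}
\int_Wv^2\,d\mu<\infty\;,\qquad h_0(v)\geq\sum\nolimits_ef_e\,\Delta_e/3=\infty\;.\label{e5.3}
\end{equation}
For the wires we have used $t^-_{e'}-t^+_e\geq\Delta_{e'}/3$ and summed over $e$ with (\ref{e4.5}).

\smallskip
Fourthly, we show that the currents nearly balance.
Summing (\ref{e5.2}) over all conductors gives, for $\varphi\in C_c^\infty(\Omega)$,
\[
h_0(v,\varphi)=\sum\nolimits_e\big(\Lambda_e^+(\varphi)-\Lambda_e^-(\varphi)\big)\;,
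\]
where
\[
\Lambda_e^+=f_e\,\sigma_e^+-\sum\nolimits_{e'}f_{ee'}\,\sigma^+_{ee'}\;,\qquad
\Lambda_{e'}^-=f_{e'}\,\sigma_{e'}^--\sum\nolimits_ef_{ee'}\,\sigma^-_{ee'}\;.
\]
Set aside the finitely many $\Lambda^-_e$ for which $e$ starts at $o$.
Every other $\Lambda_e^\pm$ is a measure on $F_e^\pm$ with total mass zero, by (\ref{e4.5}).
Its density tends weakly to zero in $L_2(F_e^\pm)$ as the parameter $n$ of the adjacent hub tends to infinity.
But $S_e$ is a bi-Lipschitz image of a box and does not depend on $n$.
So it supports a Poincar\'e inequality, and the trace map $W^{1,2}(S_e)\to L_2(F^\pm_e)$ is compact.
Consequently
\[
|\Lambda^\pm_e(\varphi)|\leq\varepsilon_e^\pm\Big(\int_{S_e}\nabla\varphi\cdot C_0\nabla\varphi\,d\mu\Big)^{1/2}
\]
with $\varepsilon_e^\pm\to0$ as $n\to\infty$.
Choose $n_j$ so large that the sum of the $(\varepsilon^\pm_e)^2$ over these faces on $P_j$ is at most $2^{-j}$.
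The terms which were set aside are bounded by the trace theorem.
Since the slabs are disjoint, the Cauchy--Schwarz inequality gives an $M_1>0$ such that
\begin{equation}
|h_0(v,\varphi)|\leq M_1\,(h_0(\varphi)+\|\varphi\|_2^2)^{1/2}\label{e5.4}
\end{equation}
for all $\varphi\in C_c^\infty(\Omega)$.

\smallskip
Finally we make the coefficients smooth and strictly positive.
For each locally integrable $g\geq0$ there is a smooth $\theta\colon\Omega\to\langle0,1]$ with $\theta=1$ on $W$ and $\int_{\Omega\backslash W}\theta g\,d\mu\leq1$.
Indeed one can take $\theta=\sum_k\chi_k\,e^{-\lambda_k\zeta}$, where $(\chi_k)$ is a partition of unity by functions in $C_c^\infty(\Omega)$, the function $\zeta\geq0$ is smooth with zero set $W$, and the $\lambda_k$ are large.
Extend $v$ to a locally Lipschitz function on $\Omega$ and multiply it by such a $\theta$, chosen for $g=v^2$.
By (\ref{e5.3}) the result, again denoted by $v$, is in $L_2$.

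Next extend $C_0$ by $A$ outside $W$.
Local mollification and a partition of unity give a smooth $C_1\asymp A$ with $\int_W|(C_1-C_0)\nabla v|_x^2\,d\mu\leq1$.
Set $C=\theta\,C_1$, where $\theta$ is now chosen for $g=\nabla v\cdot C_1\nabla v$.
Then $C$ is smooth, $0<C\leq KA$ on $\Omega$ and $C\asymp C_0$ on $W$.
Moreover
\[
h_C(v,\varphi)-h_0(v,\varphi)=\int_W\nabla v\cdot(C_1-C_0)\nabla\varphi\,d\mu+\int_{\Omega\backslash W}\nabla v\cdot C\nabla\varphi\,d\mu\;,
\]
and both integrals are bounded by $K\,h_C(\varphi)^{1/2}$.
So (\ref{e5.4}) implies (\ref{e2.1}).
But $h_C(v)=\infty$ by (\ref{e5.3}), and hence $v\notin D(h_C)$.
By Lemma~\ref{l2.3} the operator $H_C$ is not self-adjoint.
The same is true of $H_{C/K}=H_C/K$.
Thus III fails.
\end{proof}

\section{Rough boundaries}\label{S6}

In this section we verify almost completeness for boundaries with no regularity at all.
First take $\omega=1$ and consider the degeneracy of order $\delta$.
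Let $G_\alpha$ be the Bessel kernel on $\Ri^d$ and $\Capp_{\alpha,2}$ the associated capacity.
We use three facts from \cite{AH}, Chapters~2 and 5.
A set has capacity zero if and only if $G_\alpha*f=\infty$ on it for some non-negative $f\in L_2(\Ri^d)$.
A non-empty set can have capacity zero only if $2\alpha\leq d$.
If $2\alpha\leq d$ then every set of $\sigma$-finite $(d-2\alpha)$-dimensional Hausdorff measure has capacity zero.

\begin{thm}\label{t6.1}
Let $\Omega\neq\Ri^d$ be any domain and $\delta\in[0,2\rangle$.
If $\Capp_{2-\delta,2}(\Gamma)=0$ then $A=(d_\Gamma\wedge1)^\delta I$ is almost complete.
Hence $H_C$ is self-adjoint whenever $C\leq\nu\,(d_\Gamma\wedge1)^\delta I$.

In particular this is the case if $\delta>2-(d-d_H)/2$, or if $\delta=2-(d-d_H)/2$ and $\Gamma$ has $\sigma$-finite $d_H$-dimensional Hausdorff measure.
\end{thm}
\begin{proof}
Set $\alpha=2-\delta$ and choose $f\geq0$ in $L_2(\Ri^d)$ with $G_\alpha*f=\infty$ on $\Gamma$.
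The kernel decays exponentially and is bounded by a multiple of $|x|^{\alpha-d}$.
So Fubini's theorem gives
\begin{equation}
\int_0^{t_0}t^{1-\delta-d}\Big(\int_{|y-\xi|<t}f(y)\,dy\Big)\,dt=\infty\label{e6.1}
\end{equation}
for all $\xi\in\Gamma$ and $t_0>0$.
Let $\rho$ be the Hardy--Littlewood maximal function of $f$.
Then $\rho\in L_2$.

Since $A\leq I$, an escape path $\gamma$ has finite Euclidean length and converges to a point $\xi\in\Gamma$.
Set $t=|\gamma(s)-\xi|$.
Then $d_\Gamma\leq t$ along the path.
Therefore $ds\geq t^{-\delta/2}|dt|$ and $L-s\geq t^{1-\delta/2}$.
Moreover $\rho(\gamma(s))$ is bounded below by a multiple of $t^{-d}\int_{|y-\xi|<t}f$.
As $t$ takes all small positive values, (\ref{e6.1}) gives $J_\gamma(\rho)=\infty$.
The remaining statements follow from Theorem~\ref{t3.1} and the identity $d-2\alpha=d-4+2\delta$.
\end{proof}

For uniform domains with Ahlfors regular boundaries, Theorem~6.7 of \cite{Rob2} gave self-adjointness above a critical degeneracy defined by the Hardy constant.
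Theorem~\ref{t6.1} gives it for all $\delta\geq2-(d-d_H)/2$ in $[0,2\rangle$, whatever the value of this constant.
For the decorated balls of \cite{Rob2}, Example~6.9, the boundary has finite $(d-1)$-dimensional measure but $b_\delta$ can be made arbitrarily small.
The operators are nevertheless self-adjoint for $\delta\geq3/2$.
Hence the condition $b_\delta\geq(2-\delta)/2$ is not necessary.

\begin{remarkn}\label{r6.2}
If $\Gamma$ is bounded then the Hardy criterion implies almost completeness.
Set $\beta=(2-\delta)/2>0$ and $A=(d_\Gamma\wedge1)^\delta I$, and assume $b_\delta>\beta$.
Then $H_A$ is self-adjoint by \cite{Rob2}, Theorem~5.2.
So, by Lemma~\ref{l2.3}, every $v\in L_2\cap W^{1,2}_\loc(\Omega)$ of finite energy belongs to $D(h_A)$.
Thus the Hardy inequality, with a constant $b>\beta$, applies to $v=\chi\,(d_\Gamma\vee\varepsilon)^{-\beta}$, where $\chi$ is a cut-off function equal to one near $\Gamma$ and supported in a thin layer.
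It shows that $(b-\beta)\,\|\one_{\{d_\Gamma>\varepsilon\}}\chi\,d_\Gamma^{\,\delta-2}\|_2$ is bounded as $\varepsilon\to0$.
Therefore $\rho=\chi\,d_\Gamma^{\,\delta-2}\in L_2$, and $J_\gamma(\rho)\geq\int_0^{t_0}dt/t=\infty$ for each escape path.
\end{remarkn}

Now let $A$ and $\omega$ be general.
The Cauchy boundary $\partial_A\Omega$ is the complement of $\Omega$ in its $d_A$-completion.
For $E\subseteq\partial_A\Omega$ set $E^r=\{x\in\Omega:d_A(x,E)<r\}$.
We say that $E$ has \emph{finite content in codimension four} if there is an $M>0$ with the following property.
For each $\varepsilon>0$ there are a countable cover $(E_k)$ of $E$ by subsets of $\partial_A\Omega$ and numbers $r_k\in\langle0,\varepsilon\rangle$ such that
\[
\sum\nolimits_kr_k^{-4}\,\mu(E_k^{\,r_k})\leq M\;.
\]
Covers by small balls give a condition of Hausdorff type.
The cover by $E$ alone gives a condition of Minkowski type.

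\begin{prop}\label{p6.3}
If $\partial_A\Omega$ is a countable union of sets with finite content in codimension four then $A$ is almost complete.
\end{prop}
\begin{proof}
Each escape path converges to a point of $\partial_A\Omega$.
By Lemma~\ref{l2.2} it suffices to treat the paths which end in one such set $E$.
Set $\rho_\varepsilon=\sup_kr_k^{-2}\one_{E_k^{r_k}}$.
Then $\|\rho_\varepsilon\|_2^2\leq M$.
If $\gamma$ ends in $E_k$ and $L>\varepsilon$ then its final portion of length $r_k$ lies in $E_k^{\,r_k}$, and so $J_\gamma(\rho_\varepsilon)\geq1/2$.
On each compact set $\rho_\varepsilon$ vanishes for small $\varepsilon$, so $\rho_\varepsilon\to0$ weakly in $L_2$.
Choose $\varepsilon_n\to0$ with $(\rho_{\varepsilon_n},\rho_{\varepsilon_m})\leq2^{-n}$ for all $m<n$.
Then $\rho=\sum_n\rho_{\varepsilon_n}/n$ is in $L_2$ and $J_\gamma(\rho)=\infty$.
\end{proof}

This is an intrinsic form of the codimension four theorems of \cite{Mas,HMS,BLV}.
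It requires no ambient manifold, doubling property or curvature bound.

\section{Integral tests}\label{S7}

If the bound depends only on the distance to the boundary, or only on $|x|$, then almost completeness can be decided by an integral.
In this section $\omega=1$ and $a$ is a continuous, strictly positive, function.
It need not be monotone.

\begin{prop}\label{p7.1}
Assume $d\geq3$.
\begin{enumerate}
\item If $\Omega$ is a bounded Lipschitz domain then $H_C$ is self-adjoint for all $C\leq a(d_\Gamma)I$ if and only if
\begin{equation}
\int_0^1a(t)^{-1}\Big(\int_0^ta(s)^{-1/2}\,ds\Big)^2dt=\infty\;.\label{e7.1}
\end{equation}
\item If $\Omega=\Ri^d$ then $H_C$ is self-adjoint for all $C\leq a(|x|)I$ if and only if
\[
\int_1^\infty t^{1-d}\,a(t)^{-1}\Big(\int_t^\infty a(s)^{-1/2}\,ds\Big)^2dt=\infty\;.
\]
\end{enumerate}
\end{prop}
\begin{proof}
I.\ By Theorem~\ref{t5.3} we must show that (\ref{e7.1}) is equivalent to almost completeness.
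Set $R(t)=\int_0^ta^{-1/2}$.
If $R=\infty$ there are no escape paths.
So assume that $R$ is finite and set $g=R\,a^{-1/2}$.
Near each boundary point $\Omega$ is the region above a Lipschitz graph, and $d_\Gamma$ increases in the vertical direction at a rate which is bounded below.
Hence the horizontal coordinates $y$, together with $t=d_\Gamma$, are bi-Lipschitz coordinates.
Finitely many such charts cover a layer $d_\Gamma<t_0$.

If $g\notin L_2(0,t_0)$ choose $\rho_0\geq0$ in $L_2(0,t_0)$ with $\int_0^{t_0}g\,\rho_0=\infty$, and extend it by zero.
The divergence occurs at the origin, since $g$ is continuous.
Then $\rho=\rho_0\circ d_\Gamma\in L_2(\Omega)$.
Along an escape path $t\to0$, $ds\geq a(t)^{-1/2}|dt|$ and $L-s\geq R(t)$.
Hence $J_\gamma(\rho)=\infty$.

Conversely, let $g\in L_2(0,t_0)$ and $\rho\in L_2(\Omega)$.
The vertical segments $\gamma_y$ in a chart are escape paths, and $J_{\gamma_y}(\rho)$ is bounded by a multiple of $\|g\|_2\,\|\rho(y,\cdot)\|_2$.
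This is finite for almost every $y$.

\smallskip
\noindent II.\ The argument is the same in polar coordinates, with $R(t)=\int_t^\infty a^{-1/2}$, rays in place of the vertical segments, and the radial measure $t^{d-1}dt$.
\end{proof}

For example, on a Lipschitz domain the bound $C\leq d_\Gamma^{\,3/2}\,|\log d_\Gamma|^\beta I$ near $\Gamma$ guarantees self-adjointness if and only if $\beta\leq1/2$.
We conclude by showing that the quantifier in Theorem~\ref{t5.3} is essential.

\begin{exam}\label{ex7.2}
Let $\Omega$ be the unit ball in $\Ri^d$ with $d\geq3$.
For $k\geq2$ choose an interval $I_k\subset\langle2^{-k-1},2^{-k}\rangle$ of length $8^{-k}$.
Let $a$ be smooth, with $0<a\leq1$, $a=1$ outside the $I_k$ and $\int_{I_k}a^{-1}=2^k$.
Then $\int_{I_k}a^{-1/2}\leq2^{-k}$ by the Cauchy--Schwarz inequality.
So $\int_0^ta^{-1/2}=O(t)$ and the integral in (\ref{e7.1}) converges.
Hence some $H_C$ with $C\leq A=a(d_\Gamma)I$ is not self-adjoint.

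But $\int_t^1a^{-1}$ is bounded below by a multiple of $1/t$ for small $t$, so it is not square integrable.
Therefore the radial operators obtained from $H_A$ by separation of variables are in Weyl's limit point case at the boundary.
Thus $H_A$ itself is self-adjoint.
\end{exam}

\section{Summary and comments}

Markov uniqueness of degenerate operators is characterized by the vanishing of a capacity (see \cite{LR}), and this condition persists when the coefficients are decreased.
Example~\ref{ex7.2} shows that self-adjointness has no such monotonicity.
Theorem~\ref{t5.3} identifies the largest monotone part of the property: for $d\geq3$ an operator is self-adjoint together with all the operators below it exactly when its metric is almost complete.
Consequently no criterion which uses only an upper bound on the coefficients can improve on Theorem~\ref{t3.1} in these dimensions.
Criteria which go beyond it, such as those of \cite{NeN2} for weights with infinite mass at the boundary, necessarily use further information.

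The proofs of Theorem~\ref{t3.1} and Proposition~\ref{p6.3} do not use global coordinates.
They apply to the weighted Laplacian on any Riemannian manifold.
The proof of the converse uses the affine structure of $\Ri^d$ in Lemma~\ref{l5.1}, and it uses $d\geq3$ in Lemmas~\ref{l5.1} and \ref{l5.2} to pass conductors around each other.

Some restriction on the dimension is unavoidable.
On a bounded interval self-adjointness at an endpoint is equivalent to $\int_0(\int_t^1C^{-1})^2\,dt=\infty$, with $t$ the distance to the endpoint, and this condition is monotone in $C$.
So the function $a$ of Example~\ref{ex7.2} shows that (\ref{e1.3}) fails for $d=1$.
In the plane two currents at different potentials cannot cross.
Whether almost completeness is still necessary there, or must be replaced by a condition on non-crossing families of paths, remains open.

\end{document}
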